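\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\hc}{\widehat{\chi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
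\newtheorem{rk}[thm]{Remark}

\title{On the modified $J$-functional without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We modify the $J$-functional of a compact K\"ahler manifold by any finite collection of test configurations, and prove that the result is coercive if and only if a uniform Nakai--Moishezon type inequality holds on all subvarieties. No group action is assumed, and the test configurations need not be compatible with one another. The criterion has a semistable version for nef twisting classes. For the zero class, this is a Kempf--Ness type theorem for weighted configurations of points at infinity in the space of K\"ahler metrics. Product test configurations give the modified $J$-equation of Li--Shi. In that case we obtain the uniform version of Takahashi's conjecture, and an unconditional numerical criterion for extremal K\"ahler metrics. The proof converts the modified problem into the ordinary $J$-equation on a fibration over a toric surface.
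\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. We fix a K\"ahler form $\hc$ with class $\b$ and a closed real $(1,1)$-form $\omega$ with class $\a$, and put
\[
\cH:=\{\phi\in C^\infty(X;\R)\mid \chi_\phi:=\hc+dd^c\phi>0\}.
\]
Subvarieties are irreducible, and points are allowed. The slope of a $p$-dimensional subvariety $Y$ is
\[
\mu(Y):=\frac{p\,\a\cdot\b^{p-1}\cdot Y}{\b^p\cdot Y},\qquad c_X:=\mu(X).
\]

\subsection{Background and motivation}
For $\omega>0$, the $J$-equation $\Tr_{\chi_\phi}\omega=c_X$ goes back to Donaldson \cite{Don99} and Chen \cite{Che00a}. Lejmi--Sz\'ekelyhidi \cite{LS15} conjectured that it is solvable exactly when $\mu(Y)<c_X$ for every proper subvariety. The toric case is due to Collins--Sz\'ekelyhidi \cite{CS17}, and the version with a uniform gap to G.~Chen \cite{Che21}. Datar--Pingali \cite{DP21} and Song \cite{Son20} removed the uniformity. See \cite{FLZZ26,Liu26} for recent developments.

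With extremal metrics in mind, Li--Shi \cite{LS16} added a Hamiltonian term. Let $T$ be a compact torus in the reduced automorphism group $\Aut_{\rm red}(X)$, preserving $\omega$ and $\hc$. Let $v$ be a holomorphic vector field with $\Im v\in\operatorname{Lie}(T)$. Their equation, for $T$-invariant $\phi$, is
\begin{equation}\label{LS}
\Tr_{\chi_\phi}\omega=c_X+\theta_v(\chi_\phi),
\end{equation}
where $i_v\chi_\phi=\frac{\sqrt{-1}}{2\pi}\bar\partial\theta_v(\chi_\phi)$ and $\int_X\theta_v(\chi_\phi)\chi_\phi^n=0$. Takahashi \cite{Tak22} showed that \eqref{LS} is solvable if and only if its energy functional is coercive. He conjectured a Nakai--Moishezon type criterion in terms of $T$-invariant subvarieties, and proved it for projective toric manifolds. Delcroix--Jubert \cite{DJ25} studied weighted versions of the equation.

All of this work depends on the torus action. However, $\theta_v(\chi_\phi)$ is simply the initial velocity of the geodesic ray generated by $v$, and every test configuration determines a geodesic ray starting from every $\phi$. We show that the numerical criterion holds in this generality, for any number of rays at once.

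\subsection{Main results}
Let $\tau$ be the coordinate on $\P^1$, and $F$ the class of a fibre of $X\times\P^1\to\P^1$. We omit pullbacks from the notation. A \emph{test configuration} $(\cX,D)$ consists of the following.
\begin{itemize}
\item A compact K\"ahler manifold $\cX$ with a $\C^*$-action, and an equivariant modification $\cX\to X\times\P^1$ that is an isomorphism over $\tau\neq0$. Here $\C^*$ acts trivially on $X$.
\item A real divisor $D$ supported on the central fibre $\cX_0$, such that $\b+D+bF$ is nef for large $b$.
\end{itemize}
The \emph{weight} of a $p$-dimensional subvariety $Y\subset X$ is
\[
w(Y):=\frac{(\b+D)^{p+1}\cdot\cY}{(p+1)\,\b^p\cdot Y},
\]
where $\cY\subset\cX$ is the closure of $Y\times\C^*$. For $\phi\in\cH$ we write $\dot\rho^{\phi}$ for the initial velocity of the associated geodesic ray starting at $\phi$. It is a bounded function on $X$ (Section \ref{sec:rays}).

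Now fix test configurations $(\cX_i,D_i)$ and real numbers $m_i>0$, for $i=1,\dots,k$. Set $c:=c_X-\sum_im_iw_i(X)$, and define
\begin{equation}\label{defJ}
\cJ(\phi):=\int_0^1\!\!\int_X\phi\Big(\Tr_{\chi_{s\phi}}\omega-c-\sum_im_i\dot\rho_i^{\,s\phi}\Big)\chi_{s\phi}^n\,ds.
\end{equation}
By Proposition \ref{prop:B}, its Euler--Lagrange equation is
\begin{equation}\label{EL}
\Tr_{\chi_\phi}\omega=c+\sum_im_i\dot\rho_i^{\,\phi}.
\end{equation}
The corresponding numerical invariant is
\[
\Delta(Y):=c+\sum_im_iw_i(Y)-\mu(Y),
\]
so that $\Delta(X)=0$. Let $I$ denote Aubin's functional.

\begin{thm}\label{thm:main}
Assume that $\a$ is nef. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Delta(Y)\geq0$ for every proper subvariety $Y\subset X$.
\item[(b)] For every $\eta>0$, the functional $\cJ+\eta I$ is bounded below on $\cH$.
\end{enumerate}
If the action of a compact torus $T\subset\Aut_{\rm red}(X)$ lifts to every $\cX_i$, it suffices to check (a) for $T$-invariant $Y$.
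\end{thm}

This also determines the coercivity threshold. Write $J^{\hc}$ for the unmodified $J$-functional with $\omega=\hc$, which is comparable to $I$. Recall that $\cJ$ is \emph{coercive} if $\cJ-\delta I$ is bounded below for some $\delta>0$.

\begin{thm}\label{thm:coercive}
Let $\delta\in\R$ be such that $\a-\delta\b$ is nef. Then $\cJ-\delta'J^{\hc}$ is bounded below for every $\delta'<\delta$ if and only if
\[
\Delta(Y)\geq(n-\dim Y)\,\delta\quad\text{for every proper subvariety }Y.
\]
In particular, if $\a$ is K\"ahler, then $\cJ$ is coercive if and only if $\inf_{Y\neq X}\Delta(Y)>0$. The last sentence of Theorem \ref{thm:main} applies here too.
\end{thm}

For $k=0$ this is contained in \cite{Che21,SD20}. At the other extreme, when $\a=0$, condition (a) reads
\[
\sum_im_iw_i(Y)\geq\sum_im_iw_i(X),
\]
and $\cJ$ is formally a weighted sum of Busemann functions on $\cH$. Theorem \ref{thm:main} is then an infinite-dimensional counterpart of the stability theory for weighted configurations at infinity of a symmetric space \cite{KLM09}, with subvarieties in the role of linear subspaces. On the algebraic side, the closest results are the Nakai--Moishezon theorems for heights \cite{Zha95,CM20} and the theory of multi-filtered vector spaces \cite{FW94}.

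\begin{ex}
Let $\cX$ be the blow-up of $X\times\P^1$ at $(x,0)$, with exceptional divisor $G$. Let $D=-\lambda G$ with $\lambda>0$ small. Then
\[
w(Y)=-\frac{\lambda^{p+1}\mult_xY}{(p+1)\,\b^p\cdot Y}\in[-\lambda,0].
\]
Suppose that $\a$ is K\"ahler and $\mu(Y)\leq c_X$ for all $Y$. By \cite{Liu26}, equality holds for only finitely many proper subvarieties, and there is a uniform gap for the others. Choose $x$ outside these finitely many subvarieties. Then this one test configuration, with a small coefficient $m$, makes $\cJ$ coercive. This applies even when the $J$-equation has no solution and $X$ has no vector fields.
\end{ex}

For product test configurations we obtain the following.

\begin{cor}\label{cor:Tak}
Let $\omega>0$. Equation \eqref{LS} has a $T$-invariant solution if and only if there is $\e>0$ such that
\begin{equation}\label{unifT}
\int_Y\big((c_X+\theta_v(\hc))\hc^p-p\,\omega\wedge\hc^{p-1}\big)\geq\e\int_Y\hc^p
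\end{equation}
for every $T$-invariant subvariety $Y$ of dimension $p=0,\dots,n-1$.
\end{cor}

\begin{rk}
Two questions are not settled here. First, \cite[Conjecture 1.4]{Tak22} asks only for strict positivity in \eqref{unifT}. Corollary \ref{cor:Tak} is its uniform version, in the same way that \cite{Che21} is the uniform version of \cite{LS15}. Second, for general test configurations we characterize coercivity, but we do not construct a solution of the nonlocal equation \eqref{EL}.
\end{rk}

\subsection{Relation to extremal K\"ahler metrics}
Following \cite{DJ25}, Takahashi derived a numerical sufficient condition for extremal metrics, assuming his conjecture \cite[Theorem 6.1]{Tak22}. Theorem \ref{thm:main} makes that result unconditional and allows non-strict inequalities. See Theorem \ref{thm:ext}.

\subsection{Contributions}
The new ingredient is a K\"ahler manifold $M$ of dimension $n+2$ that contains all the test configurations at once. It fibres over a toric surface $S$, with general fibre $X$, and it degenerates to $\cX_i$ along an invariant curve $Z_i\subset S$. The curves $Z_i$ are disjoint, so no compatibility between the $\cX_i$ is needed. We give $S$ size $b$ in the K\"ahler class and size of order $b^2$ in the twisting class. As $b\to\infty$, the ordinary $J$-slopes of $M$ reproduce $\Delta$, and the ordinary $J$-functional of $M$ reproduces $\cJ$.

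One could instead place the $k$ degenerations over points of a curve. One would then have to test all non-constant families of subvarieties of $X$. Over $S$, the torus action reduces the test to constant families.

The idea of realizing Hamiltonian weights on an auxiliary fibre bundle is known, for example from \cite{HL23,AJL23}. The necessity of the inequalities follows the normal cone argument of \cite{LS15}. The passage from Theorem \ref{thm:main} to Theorem \ref{thm:coercive} is the shift of classes used in \cite{SD20}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} treats energies, geodesic rays and invariant cycles. Section \ref{sec:fib} constructs $M$ and computes its slopes. Theorems \ref{thm:main} and \ref{thm:coercive} are proved in Section \ref{sec:coer}. Section \ref{sec:prod} proves Corollary \ref{cor:Tak}, and Section \ref{sec:ext} deals with extremal metrics.

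\section{Preliminaries}\label{sec:prelim}

\subsection{Energy functionals}
Let $(W,\Omega)$ be a compact K\"ahler manifold of dimension $m$, and $\Xi$ a smooth closed $(l,l)$-form. Put $r=m-l$. For bounded $\Omega$-psh functions $u,u'$, write $\Omega_u=\Omega+dd^cu$ and
\[
e_\Xi(u,u'):=\int_0^1\!\!\int_W(u-u')\,\Omega_{su+(1-s)u'}^{r}\wedge\Xi\,ds
=\frac1{r+1}\sum_{j=0}^r\int_W(u-u')\,\Omega_u^j\wedge\Omega_{u'}^{r-j}\wedge\Xi.
\]
Products are taken in the sense of \cite{BT82}. The functional $e_\Xi$ satisfies the cocycle identity and is continuous along bounded decreasing sequences. We have $e_\Xi(u,u')\leq0$ if $u\leq u'$ and $\Xi$ is a product of semipositive closed $(1,1)$-forms. Moreover,
\begin{equation}\label{concave}
\int_W(u-u')\Omega_u^m\leq e_1(u,u')\leq\int_W(u-u')\Omega_{u'}^m.
\end{equation}

On $X$ we set $E(\phi)=e_1(\phi,0)$, $E^\omega(\phi)=n\,e_\omega(\phi,0)$ and $J^\omega=E^\omega-c_XE$. Changing $\omega$ within $\a$ changes $E^\omega$ by a bounded functional. On $\{\sup\phi=0\}$, the functionals $|E|$, $I$ and $J^{\hc}$ bound one another up to multiplicative and additive constants.

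The main external input is the following.

\begin{thm}[{\cite[Theorem 1.1]{Che21}}]\label{thm:Chen}
Let $\cA,\cB$ be K\"ahler classes on a compact K\"ahler manifold $W$ of dimension $m$. Let $C=m\,\cA\cdot\cB^{m-1}/\cB^m$. Suppose there is $\e>0$ such that
\[
d\,\cA\cdot\cB^{d-1}\cdot V\leq(C-\e)\,\cB^d\cdot V
\]
for all subvarieties $V$ of dimension $d=1,\dots,m-1$. Then, for K\"ahler forms $\Theta\in\cA$ and $\Omega\in\cB$, the functional $u\mapsto m\,e_\Theta(u,0)-C\,e_1(u,0)$ is bounded below on $\Omega$-K\"ahler potentials.
\end{thm}

By regularization \cite{BK07}, the lower bound extends to bounded $\Omega$-psh functions.

We also need the asymptotics of energies along a deformation to the normal cone (cf.\ \cite{LS15,DR17,SD18}). Let $V\subset W$ be a subvariety of codimension $q\geq1$. Patch the functions $\sum|g_j|^2$, where the $g_j$ are local generators of its ideal, into a smooth function $f\geq0$. By \cite[Lemma 2.1]{DP04}, this can be done so that $u_s:=\log(f+e^{-s})$ satisfies $dd^cu_s\geq-K\Omega$ for all $s$.

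\begin{lem}\label{lem:conc}
For small $\delta>0$,
\[
\lim_{s\to\infty}\frac{e_\Xi(\delta u_s,0)}{s}=-\frac{\delta^{q+1}}{q+1}\binom rq[\Omega]^{r-q}\cdot[\Xi]\cdot V+O(\delta^{q+2}).
\]
\end{lem}
\begin{proof}
Pass to a log resolution of the ideal. There $\ell:=\log f$ is the logarithm of the squared norm of the section defining an effective divisor $G$, for a smooth metric with curvature $\vartheta$. With $y=e^{-s}/(f+e^{-s})$ we have
\[
\partial_su_s=-y,\qquad dd^cu_s=-(1-y)\vartheta+y(1-y)\,d\ell\wedge d^c\ell.
\]
As $s\to\infty$, we have $y\to0$ almost everywhere. By the Poincar\'e--Lelong formula, $P(y)\,y(1-y)\,d\ell\wedge d^c\ell\to(\int_0^1P)[G]$ for every polynomial $P$. Hence $\frac{d}{ds}e_\Xi(\delta u_s,0)$ converges to
\[
-r\int_0^\delta(\delta-\lambda)\,G\cdot([\Omega]-\lambda G)^{r-1}\cdot[\Xi]\,d\lambda
=-\int_0^\delta\big([\Omega]^r-([\Omega]-\lambda G)^r\big)\cdot[\Xi]\,d\lambda.
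\]
The push-forward of $-(-G)^j$ is zero for $1\leq j<q$, and is $[V]$ for $j=q$. Expanding in $\lambda$ gives the formula.
\end{proof}

\subsection{Test configurations and geodesic rays}\label{sec:rays}
Let $(\cX,D)$ be a test configuration, and put $t=-\log|\tau|^2$. If $D=\sum d_jG_j$, set $\ell_D=\sum d_j\log|s_{G_j}|^2$, using any smooth metrics. Fix $L>0$ with $-L\cX_0\leq D\leq L\cX_0$.

For $\phi\in\cH$, the ray $\rho^\phi$ is the upper envelope of the $\hc$-psh functions $\Psi$ on $X\times\{0<|\tau|<1\}$ such that
\[
\limsup_{|\tau|\to1}\Psi\leq\phi,\qquad \Psi+\ell_D\text{ is bounded above near }\cX_0.
\]
This is the usual construction \cite{PS07,SD18}. The function $\phi-Lt$ is a competitor, and the maximum principle in $\tau$ gives $\Psi\leq\phi+Lt$. Extend $\max(\Psi,\phi-Lt)$ by $\phi-Lt$ to $t\leq0$. Compactness of quasi-psh functions on $\cX$ then bounds $\Psi+\ell_D$ from above, uniformly near $\cX_0$. So $\rho^\phi$ is itself a competitor. It is a convex function of $t$, and
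\begin{equation}\label{Lip}
|\rho^\phi-\phi|\leq Lt,\qquad|\partial_t\rho^\phi|\leq L.
\end{equation}
We put $\dot\rho^\phi:=\inf_{t>0}(\rho^\phi-\phi)/t$.

We call $(\cX,D)$ \emph{K\"ahler} if $\b+D+bF$ is a K\"ahler class for large $b$.

\begin{lem}\label{lem:pert}
For every $\e>0$ there is a K\"ahler test configuration $(\cX,D')$ with
\[
|\dot\rho'^{\,\phi}-\dot\rho^\phi|\leq\e,\qquad|w'(Y)-w(Y)|\leq\e
\]
for all $\phi$ and $Y$.
\end{lem}
\begin{proof}
A K\"ahler class on $\cX$ has the form $\xi+D''$, with $\xi\in H^{1,1}(X;\R)$ and $D''$ supported on $\cX_0$. For small $a>0$, the class $\b+aD''=(\b-a\xi)+a(\xi+D'')$ is K\"ahler. Hence $D'=(1-s)D+saD''$ is K\"ahler for $0<s<1$, and $-\e\cX_0\leq D'-D\leq\e\cX_0$ when $s$ is small.

Adding $\e\cX_0$ to a divisor adds $\e t$ to its rays and $\e$ to its weights. The rays are monotone in the divisor by definition. So are the weights, since an effective divisor not containing $\cY$ meets products of nef classes nonnegatively on $\cY$.
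\end{proof}

Suppose now that $(\cX,D)$ is K\"ahler. Enlarge $L$ so that $\b+D+LF$ contains an $S^1$-invariant K\"ahler form $\Omega_D$. On $X\times\C^*$ we have $\Omega_D=\hc+dd^c\Phi$, where $\Phi+\ell_D$ is smooth near $\cX_0$ and $\Phi+Lt$ is smooth near $\tau=\infty$. Define
\begin{equation}\label{defU}
U^\phi:=\begin{cases}\rho^\phi&(t>0),\\ \phi-Lt&(t\leq0).\end{cases}
\end{equation}
Then $U^\phi-\Phi$ is bounded. It is the largest $\Omega_D$-psh function that is at most $\phi-\Phi$ on $X\times\{|\tau|=1\}$. In particular, its Monge--Amp\`ere measure is carried by that set. We abbreviate $e_1(U^\phi-\Phi,U^\psi-\Phi)$ to $e_1(U^\phi,U^\psi)$.

For any test configuration, set
\[
B(\phi):=-\int_0^1\!\!\int_X\phi\,\dot\rho^{\,s\phi}\chi_{s\phi}^n\,ds.
\]
Thus $\cJ=E^\omega-cE+\sum_im_iB_i$.

\begin{prop}\label{prop:B}
For any test configuration, the derivative of $B$ at $\phi$ in the direction $\psi$ is $-\int_X\psi\dot\rho^\phi\chi_\phi^n$, and $\int_X\dot\rho^\phi\chi_\phi^n=w(X)\b^n$. For a K\"ahler test configuration,
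\begin{equation}\label{energyB}
e_1(U^\phi,U^0)=(n+1)\big(LE(\phi)-B(\phi)\big).
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:pert} we may assume that $(\cX,D)$ is K\"ahler. Let $d\vartheta$ be the invariant probability measure on $\{|\tau|=1\}$. We claim that
\begin{equation}\label{MAU}
(\hc+dd^cU^\phi)^{n+1}=(n+1)(\dot\rho^\phi+L)\,\chi_\phi^n\otimes d\vartheta.
\end{equation}

Choose $\psi_j\in\cH$ decreasing to $\rho^\phi|_{t=1}$. Let $\rho^j$ be the $C^{1,1}$ geodesic from $\phi$ to $\psi_j$ \cite{Che00b,CTW17}. These geodesics decrease to $\rho^\phi$ on $0\leq t\leq1$. Their initial velocities $\dot\rho^j$ decrease to $\dot\rho^\phi$, since each is an infimum of difference quotients. By monotone convergence \cite{BT82}, it is enough to prove \eqref{MAU} near $t=0$ with $\rho^j$ in place of $\rho^\phi$.

Mollify the glued function in $t$ at scale $a$, with kernel $\kappa_a$. On $|t|\leq a$, its second $t$-derivative is $(\dot\rho^j+L)\kappa_a(t)+O(1)$, and all other second derivatives are bounded. Its $t$-slices converge uniformly to $\phi$. Letting $a\to0$ proves the claim.

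The total mass in \eqref{MAU} is $(\b+D+LF)^{n+1}$, which gives the formula for $\int_X\dot\rho^\phi\chi_\phi^n$. Next, $|U^\phi-U^\psi|\leq\sup|\phi-\psi|$, so the measure \eqref{MAU} is weakly continuous in $\phi$. On its support, $U^\phi-U^\psi=\phi-\psi$. As in \cite{BB10}, it follows from \eqref{concave} that $\phi\mapsto e_1(U^\phi,U^0)$ has derivative
\[
(n+1)\int_X\psi(\dot\rho^\phi+L)\chi_\phi^n.
\]
Integrating along $s\phi$ gives \eqref{energyB}, and with it the derivative of $B$.
\end{proof}

Consequently $\cJ$ is unchanged by adding a constant to $\phi$, and we normalize $\sup\phi=0$. With this normalization, $|B(\phi)|\leq L|E(\phi)|$. Also, the perturbation in Lemma \ref{lem:pert} changes $\cJ$ by $O(\e)|E|$ and $\Delta$ by $O(\e)$.

Finally, we record the effect of moving $\omega$:
\begin{equation}\label{shift}
\omega\mapsto\omega+a\hc:\qquad\cJ\mapsto\cJ+aJ^{\hc},\qquad\Delta(Y)\mapsto\Delta(Y)+(n-\dim Y)a.
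\end{equation}

\subsection{Invariant cycles}
The following is a form of the Borel fixed point theorem.

\begin{lem}\label{lem:cycle}
Let a compact torus act holomorphically, with a fixed point, on a compact K\"ahler manifold $W$. Then every effective cycle is homologous to an effective cycle whose components are invariant under the complexified torus.
\end{lem}
\begin{proof}
The action is Hamiltonian for an invariant K\"ahler form $\Omega$. Let $v$ be a holomorphic vector field whose imaginary part generates a dense subgroup, and let $\theta$ be its Hamiltonian. By Bishop's theorem, the effective $d$-cycles in a given homology class form a compact set. So $\int_V\theta\,\Omega^d$ attains its maximum at some cycle $V$. By Stokes' theorem, its derivative along the flow of $\Re v$ is
\[
\int_V\big(|\partial\theta|^2-|\partial(\theta|_V)|^2\big)\Omega^d.
\]
This must vanish, so $v$ is tangent to $V$.
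\end{proof}

\section{A fibration over a toric surface}\label{sec:fib}
In this section, $\omega$ and all the $(\cX_i,D_i)$ are K\"ahler. We use one constant $L$ for all $i$, and we write $\Phi_i$ and $U_i^\phi$ for the functions of Section \ref{sec:rays}. The torus $T$ is as in Theorem \ref{thm:main}, and may be trivial.

\subsection{Construction}
Take a smooth projective toric surface with more than $k$ fixed points, and blow up $k$ of them. We obtain a toric surface $S$ with disjoint invariant $(-1)$-curves $Z_1,\dots,Z_k$. Choosing the sizes of the blow-ups small and proportional to the $m_i$, and rescaling, we find a K\"ahler form $\gamma$ on $S$ whose class $\Gamma$ satisfies
\[
\Gamma^2=1,\qquad\Gamma\cdot Z_i=\frac{m_i}{2\sigma}
\]
for some $\sigma>0$.

The union of the two toric charts meeting $Z_i$ in a fixed point is equivariantly isomorphic to the normal bundle $N_i\to Z_i$. Choose a Hermitian metric on $N_i$ and put $t_i=-\log|\cdot|^2$. After scaling the metrics, the closed disc bundles $\{t_i\geq-2\}$ are disjoint.

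Let $N_i^\times$ be the frame bundle of $N_i$, so that $X\times N_i=(X\times\C)\times_{\C^*}N_i^\times$. Replace this open subset of $X\times S$ by
\[
\big(\cX_i|_{\C}\big)\times_{\C^*}N_i^\times.
\]
Doing so for every $i$ gives a compact manifold $M$ of dimension $N:=n+2$. It is a modification of $X\times S$, and an isomorphism over $S\setminus\bigcup Z_i$. Let $\pi\colon M\to S$ be the projection. Each $D_i$ induces a divisor on $M$ lying over $Z_i$, which we again call $D_i$. Both $T$ and the torus of $S$ act on $M$. They have a common fixed point, over a fixed point of $S$ outside $\bigcup Z_i$.

\begin{lem}\label{lem:Kahler}
For large $b_0$, the class $\cB:=\b+\sum_iD_i+b_0\Gamma$ is K\"ahler on $M$.
\end{lem}
\begin{proof}
Take a smooth function $0\leq\zeta\leq1$ on $\R$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Set
\[
\Phi_M:=\sum_i\zeta(t_i)\Phi_i(x,t_i).
\]
The form $\hc+dd^c\Phi_M$ extends to a smooth form on $M$ representing $\b+\sum D_i$. On $\{t_i\geq0\}$, its restriction to each fibre of the bundle over $Z_i$ is a copy of $\Omega_{D_i}$. Elsewhere, its restriction to each fibre $X\times\{z\}$ is a convex combination of K\"ahler forms. It is therefore positive definite on $\ker d\pi$ at every point. By compactness,
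\[
\Omega:=\hc+dd^c\Phi_M+b_0\gamma
\]
is K\"ahler for large $b_0$.
\end{proof}

We fix $b_0$ so large that Lemma \ref{lem:trial} below also holds. Fix $\e>0$ as well, and for large $b$ consider the K\"ahler classes
\[
\cB_b:=\cB+b\Gamma,\qquad\cA_b:=\a+\e\cB+\sigma b^2\Gamma.
\]
Constants denoted by $K$, and those implicit in $O(\cdot)$, may depend on these fixed choices. They never depend on $b$, on a subvariety, or on a potential.

\subsection{Slopes of subvarieties}
For a $d$-dimensional subvariety $V\subset M$, put
\[
\mu_b(V):=\frac{d\,\cA_b\cdot\cB_b^{d-1}\cdot V}{\cB_b^d\cdot V},\qquad C_b:=\mu_b(M).
\]
For $Y\subset X$, let $Y_M$ be the strict transform of $Y\times S$.

\begin{lem}\label{lem:slope}
For every $p$-dimensional subvariety $Y\subset X$,
\[
\mu_b(Y_M)=2\sigma(b-b_0)+c-\Delta(Y)+p\e+O(b^{-1}).
\]
In particular,
\begin{equation}\label{Cb}
C_b=2\sigma(b-b_0)+c+n\e+O(b^{-1}).
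\end{equation}
\end{lem}
\begin{proof}
Put $\nu=\b^p\cdot Y$. We first bound the error terms. Since $\sum D_i\leq L\pi^*\sum Z_i$, for large $K$ the class $\b+K\Gamma-\cB$ is the sum of a nef class and an effective divisor not containing $Y_M$. Hence
\[
\cB^{p+2}\cdot Y_M\leq(\b+K\Gamma)^{p+2}\cdot Y_M=O(\nu).
\]
As $\cB$ is K\"ahler, every product of $p+2$ classes from $\{\a,\Gamma,\cB\}$ is then $O(\nu)$ on $Y_M$.

Restricting to a general fibre of $\pi$ gives
\[
\Gamma^2\cdot\cB^p\cdot Y_M=\nu,\qquad p\,(\a+\e\cB)\cdot\Gamma^2\cdot\cB^{p-1}\cdot Y_M=\nu\,(\mu(Y)+p\e).
\]
The $D_i$ are disjoint, and $\b^{p+1}$ vanishes on $Y_M$. Near $\pi^{-1}(Z_i)$, the pair $(M,Y_M)$ is a fibre bundle over $Z_i$ with fibre $(\cX_i,\cY_i)$. Therefore
\[
\Gamma\cdot\Big(\b+\sum_iD_i\Big)^{p+1}\cdot Y_M=\sum_i(\Gamma\cdot Z_i)\,(\b+D_i)^{p+1}\cdot\cY_i.
\]
It follows that
\[
\Gamma\cdot\cB^{p+1}\cdot Y_M=(p+1)\nu u,\qquad u:=b_0+\frac1{2\sigma}\sum_im_iw_i(Y)=O(1).
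\]
Set $Q=\binom{p+2}2b^2\nu$. Using $\Gamma^3=0$, we find
\begin{align*}
\cB_b^{p+2}\cdot Y_M&=Q\big(1+2u/b+O(b^{-2})\big),\\
(p+2)\,\cA_b\cdot\cB_b^{p+1}\cdot Y_M&=Q\big(2\sigma(b+u)+\mu(Y)+p\e+O(b^{-1})\big).
\end{align*}
The quotient is $2\sigma(b-u)+\mu(Y)+p\e+O(b^{-1})$, as claimed.
\end{proof}

\begin{prop}\label{prop:stable}
Suppose that $\Delta(Y)\geq0$ for all $T$-invariant $Y$. Then, for large $b$, every proper subvariety $V\subset M$ of positive dimension satisfies $\mu_b(V)\leq C_b-\e/2$.
\end{prop}
\begin{proof}
After clearing the denominator, the inequality is linear in the homology class of $V$. By Lemma \ref{lem:cycle}, we may assume that $V$ is invariant under $T$ and under the complex torus of $S$.

If $\pi(V)=S$, then $V=Y_M$ for a proper $T$-invariant subvariety $Y\subset X$, because $S$ has a dense orbit. Lemma \ref{lem:slope} gives
\[
C_b-\mu_b(V)=\Delta(Y)+(n-p)\e+O(b^{-1}),
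\]
which is at least $\e/2$ for large $b$.

Otherwise $\Gamma^2$ vanishes on $V$, and so
\[
\cB_b^d\cdot V=\cB^d\cdot V+d\,b\,\Gamma\cdot\cB^{d-1}\cdot V\geq d\,b\,\Gamma\cdot\cB_b^{d-1}\cdot V.
\]
Since $K\cB_b-\a-\e\cB$ is K\"ahler for a fixed $K$, we get $\mu_b(V)\leq\sigma b+O(1)$. On the other hand, $C_b=2\sigma b+O(1)$.
\end{proof}

\section{Coercivity of the modified functional}\label{sec:coer}

\subsection{The numerical inequalities imply the lower bound}
We keep the setting of Section \ref{sec:fib}. Choose a smooth function $g$ on $S\setminus\bigcup Z_i$ that equals $-Lt_i$ on $\{t_i\geq-2\}$. For $\phi\in\cH$, define a function on $X\times(S\setminus\bigcup Z_i)$ by
\[
\mathbf U^\phi:=\begin{cases}U_i^\phi(x,t_i)&\text{on }\{t_i\geq-2\},\\ \phi+g&\text{where all }t_i\leq0.\end{cases}
\]
The two expressions agree on the overlap, by \eqref{defU}. Put $\Omega^\phi:=\hc+dd^c\mathbf U^\phi+b_0\gamma$.

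\begin{lem}\label{lem:trial}
If $b_0$ is large, independently of $\phi$, then $\mathbf U^\phi-\Phi_M$ extends to a bounded $\Omega$-psh function on $M$, and
\begin{equation}\label{rank}
(\Omega^\phi)^N\leq K\,\gamma\wedge(\Omega^\phi)^{N-1}.
\end{equation}
\end{lem}
\begin{proof}
Boundedness follows from that of $U_i^\phi-\Phi_i$. Monge--Amp\`ere products of bounded potentials do not charge divisors, so we may work over $S\setminus\bigcup Z_i$.

Suppose first that $U(x,t)$ is smooth and $\hc$-psh in $(x,\tau)$, with $|\partial_tU|\leq L$. Then
\[
\hc+dd^c\big(U(x,t_i)\big)=\Omega'+(\partial_tU)\,dd^ct_i.
\]
Here $\Omega'$ is the pullback of a semipositive Hermitian form on $TX\oplus\C$ under $(\mathrm{id},\partial t_i)$. Thus $\Omega'\geq0$ and $\Omega'^N=0$. The form $dd^ct_i$ is pulled back from $Z_i$, so it is bounded by a multiple of $\gamma$ on the disc bundle. For large $b_0$, the form $\widetilde\Omega=\hc+dd^c(U(x,t_i))+b_0\gamma$ therefore satisfies
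\[
\Omega'+\gamma\leq\widetilde\Omega\leq\Omega'+2b_0\gamma.
\]
Consequently $\widetilde\Omega\geq0$, and
\[
\widetilde\Omega^N\leq(\Omega'+2b_0\gamma)^N\leq K\gamma\wedge(\Omega'+\gamma)^{N-1}\leq K\gamma\wedge\widetilde\Omega^{N-1}.
\]
Locally, $U_i^\phi$ is a decreasing limit of such functions $U$, by convolution and \eqref{Lip}. Both inequalities pass to the limit. Outside the disc bundles, the same argument applies with $\Omega'=\chi_\phi$.
\end{proof}

Let $\sup\phi=0$, so that $\mathbf U^\phi\leq\mathbf U^0$. We write
\[
e(\Xi):=e_\Xi(\mathbf U^\phi-\Phi_M,\mathbf U^0-\Phi_M),
\]
computed on $(M,\Omega)$. This is nonpositive when $\Xi$ is a product of semipositive closed forms.

\begin{lem}\label{lem:energies}
We have
\begin{align}
e(\gamma^2)&=E(\phi)+O(1),\qquad n\,e(\omega\wedge\gamma^2)=E^\omega(\phi)+O(1),\label{e2}\\
\frac{2\sigma}{n+1}\,e(\gamma)&=2\sigma b_0E(\phi)-\sum_im_iB_i(\phi)+O(1),\label{e1}\\
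|e(\gamma)|+|e(1)|&\leq K\big(|E(\phi)|+1\big).\label{e0}
\end{align}
\end{lem}
\begin{proof}
We use Fubini's theorem for Monge--Amp\`ere products wedged with a top-degree form on a base. For bounded potentials it follows by monotone regularization.

Write $\mathbf U^\phi_z$ for the restriction to $X\times\{z\}$. Then
\[
e(\gamma^2)=\int_S\big(E(\mathbf U_z^\phi)-E(\mathbf U_z^0)\big)\gamma^2.
\]
By \eqref{Lip}, $\sup_X|\mathbf U^\phi_z-\phi|$ is bounded by a fixed function of $z$. That function has logarithmic growth along the $Z_i$, so it is integrable. Since $E$ is Lipschitz in the sup norm and $\Gamma^2=1$, the first formula in \eqref{e2} follows. The second is proved in the same way.

For \eqref{e1}, note that $H^1(N_i,\mathcal O)=0$ and that $N_i$ retracts onto $Z_i$. So there is $h\in C^\infty(S)$ such that, on each $\{t_i\geq-2\}$, the form $\gamma':=\gamma+dd^ch$ is the pullback of $\gamma|_{Z_i}$. Integration by parts gives
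\[
e(\gamma')-e(\gamma)=\frac1N\int_Mh\big((\Omega^\phi)^N-(\Omega^0)^N\big)=O(1).
\]
Over $S\setminus\bigcup Z_i$, put $R_s=\hc+dd^c\big(s\mathbf U^\phi+(1-s)\mathbf U^0\big)$. Then
\[
e(\gamma')=\int_0^1\!\!\int(\mathbf U^\phi-\mathbf U^0)\Big(R_s^{n+1}\wedge\gamma'+(n+1)b_0\,R_s^n\wedge\gamma\wedge\gamma'\Big)ds.
\]
As above, the second term contributes $(n+1)b_0E(\phi)+O(1)$. We split the first term into two regions.

On $\{t_i>-1\}$, the form $\gamma'$ is pulled back from $Z_i$, so we integrate over the fibres of $N_i$. On each fibre the integrand is that of $e_1(U_i^\phi,U_i^0)$, which vanishes for $t<0$. By \eqref{energyB}, this region contributes
\[
(n+1)(\Gamma\cdot Z_i)\big(LE(\phi)-B_i(\phi)\big).
\]

On the remaining region $S_0=\{\text{all }t_i\leq-1\}$, we have $\mathbf U^\phi=\phi+g$. This region contributes $(n+1)E(\phi)\int_{S_0}dd^cg\wedge\gamma'$. To evaluate the integral, let $\tilde g$ equal $0$ on each $\{t_i\geq0\}$ and $g$ elsewhere. On $\{t_i>-1\}$, the measure $dd^c\tilde g\wedge\gamma'$ is carried by $\{t_i=0\}$ and has mass $L\,\Gamma\cdot Z_i$. Its total mass on $S$ is zero. Hence
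\[
\int_{S_0}dd^cg\wedge\gamma'=-L\sum_i\Gamma\cdot Z_i.
\]
The terms containing $L$ cancel. Since $\Gamma\cdot Z_i=m_i/2\sigma$, we obtain \eqref{e1}.

The bound for $e(\gamma)$ now follows from $|B_i|\leq L|E|$. Finally, \eqref{concave} and \eqref{rank} give
\[
|e(1)|\leq\int_M(\mathbf U^0-\mathbf U^\phi)(\Omega^\phi)^N\leq K\int_M(\mathbf U^0-\mathbf U^\phi)\,\gamma\wedge(\Omega^\phi)^{N-1}\leq KN|e(\gamma)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (a) $\Rightarrow$ (b) in Theorem \ref{thm:main}]
We assume (a) only for $T$-invariant $Y$. By Lemma \ref{lem:pert}, we may make the test configurations K\"ahler, at the cost of an arbitrarily small error in $\Delta$. By \eqref{shift}, adding a small multiple of $\b$ to $\a$ then restores (a) and makes $\a$ K\"ahler. These steps change $\cJ$ by an arbitrarily small multiple of $|E|$, plus a bounded term. So we may assume the setting of Section \ref{sec:fib}.

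Put $\Theta=\omega+\e\Omega$. For large $b$, Proposition \ref{prop:stable} allows us to apply Theorem \ref{thm:Chen} to the K\"ahler forms $\Theta+\sigma b^2\gamma\in\cA_b$ and $\Omega+b\gamma\in\cB_b$. We evaluate the resulting lower bound at $\mathbf U^\phi-\Phi_M$ and expand in $b$. There is a constant $K_b$, independent of $\phi$, such that
\begin{align*}
-K_b\leq{}&N\Big[e(\Theta)+(N-1)b\,e(\Theta\wedge\gamma)+\tbinom{N-1}2b^2e(\Theta\wedge\gamma^2)\Big]\\
&+N\sigma b^2\Big[e(\gamma)+(N-1)b\,e(\gamma^2)\Big]
-C_b\Big[e(1)+Nb\,e(\gamma)+\tbinom N2b^2e(\gamma^2)\Big].
\end{align*}
The terms $e(\Theta)$ and $e(\Theta\wedge\gamma)$ are nonpositive, so we may drop them. Likewise $e(\Theta\wedge\gamma^2)\leq e(\omega\wedge\gamma^2)$. Divide by $\binom N2b^2$ and insert \eqref{Cb}. The terms $\pm2\sigma b\,e(\gamma^2)$ cancel, leaving
\begin{multline*}
-K_b'\leq n\,e(\omega\wedge\gamma^2)-(c+n\e-2\sigma b_0)\,e(\gamma^2)-\frac{2\sigma}{n+1}\,e(\gamma)\\
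+\frac Kb\big(|e(1)|+|e(\gamma)|+|e(\gamma^2)|\big).
\end{multline*}
By Lemma \ref{lem:energies}, this becomes
\[
-K_b''\leq E^\omega(\phi)-cE(\phi)+\sum_im_iB_i(\phi)+\Big(n\e+\frac Kb\Big)|E(\phi)|.
\]
The first three terms form $\cJ(\phi)$. Choosing $\e$ small, and then $b$ large, proves (b).
\end{proof}

\subsection{The lower bound implies the numerical inequalities}
\begin{proof}[Proof of (b) $\Rightarrow$ (a) in Theorem \ref{thm:main}]
By Lemma \ref{lem:pert}, it suffices to prove the following for K\"ahler test configurations: if $\cJ+\eta|E|$ is bounded below on $\{\sup\phi=0\}$, then $\Delta\geq-\eta$.

Let $Y\subset X$ have dimension $p$ and codimension $q\geq1$. Let $u_s$ be the functions of Lemma \ref{lem:conc} for $Y$. For small $\delta>0$, put $\phi_s=\delta u_s\in\cH$; then $\sup\phi_s$ is bounded for $s\geq0$. Set
\[
\Lambda=\frac{\delta^{q+1}}{q+1}\binom nq\,\b^p\cdot Y.
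\]
Below, the $O$-terms may depend on $Y$. Lemma \ref{lem:conc} gives
\[
\lim_{s\to\infty}\frac{E(\phi_s)}s=-\Lambda+O(\delta^{q+2}),\qquad
\lim_{s\to\infty}\frac{E^\omega(\phi_s)}s=-\Lambda\,\mu(Y)+O(\delta^{q+2}).
\]

Let $\tilde u_s$ be the corresponding functions for $\cY_i\subset\cX_i$, which also has codimension $q$. On $X\times\{|\tau|=1\}$, the difference $\tilde u_s-u_s$ is bounded independently of $s$. The extremal property of $U_i^{\phi_s}$ thus gives
\[
U_i^{\phi_s}-\Phi_i\geq\delta\tilde u_s-K.
\]
We have $(\b+D_i+LF)^{p+1}\cdot\cY_i=(p+1)(w_i(Y)+L)\,\b^p\cdot Y$, and $(p+1)\binom{n+1}q=(n+1)\binom nq$. By monotonicity of $e_1$ and Lemma \ref{lem:conc} on $\cX_i$,
\[
\liminf_{s\to\infty}\frac{e_1(U_i^{\phi_s},U_i^0)}{s}\geq-(n+1)\Lambda\,(w_i(Y)+L)+O(\delta^{q+2}).
\]
By \eqref{energyB}, this means that $\limsup_sB_i(\phi_s)/s\leq\Lambda\,w_i(Y)+O(\delta^{q+2})$. Altogether,
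\[
0\leq\limsup_{s\to\infty}\frac{\cJ(\phi_s)+\eta|E(\phi_s)|}s\leq\Lambda\,(\Delta(Y)+\eta)+O(\delta^{q+2}).
\]
Letting $\delta\to0$ gives $\Delta(Y)\geq-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coercive}]
Apply Theorem \ref{thm:main} to $\omega-\delta\hc$, using \eqref{shift} and the comparability of $I$ and $J^{\hc}$. This proves the first assertion. If $\a$ is K\"ahler, then $\a-\delta\b$ is nef for all small $\delta>0$, and the second assertion follows.
\end{proof}

\section{The modified $J$-equation of Li--Shi}\label{sec:prod}
Let $T$ and $v$ be as in \eqref{LS}, and write $\cH^T$ for the set of $T$-invariant elements of $\cH$. The functional of Li--Shi is
\[
J_v^\omega(\phi)=\int_0^1\!\!\int_X\phi\big(\Tr_{\chi_{s\phi}}\omega-c_X-\theta_v(\chi_{s\phi})\big)\chi_{s\phi}^n\,ds,\qquad\phi\in\cH^T.
\]

\begin{lem}\label{lem:prod}
There are test configurations $(\cX_i,D_i)$ to which $T$ lifts, and numbers $m_i>0$, with the following properties. We have $\cJ=J_v^\omega$ on $\cH^T$, and for every $T$-invariant subvariety $Y$,
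\[
\Delta(Y)\,\b^p\cdot Y=\int_Y\big((c_X+\theta_v(\hc))\hc^p-p\,\omega\wedge\hc^{p-1}\big).
\]
\end{lem}
\begin{proof}
Write $v=\sum m_iv_i$, where $m_i>0$, $\Im v_i\in\operatorname{Lie}(T)$ and $\exp(4\pi\Im v_i)=\mathrm{id}$. This is possible because a lattice basis and its negative span $\operatorname{Lie}(T)$ as a cone. Since $\theta_v$ is linear in $v$, it suffices to treat a single $v=v_i$. We must produce a test configuration with $\dot\rho^\phi=\theta_v(\chi_\phi)$ for $\phi\in\cH^T$, and with $w(Y)$ equal to the average of $\theta_v(\hc)$ over $Y$.

The field $v$ generates a $\C^*$-action $r\colon X\times\C^*\to X$, normalized so that $r(\cdot,e^{-t/2})=\exp(t\Re v)$. The map $r$ extends meromorphically over $\tau=0$ \cite{Som75}. Let $\cX$ be an equivariant K\"ahler resolution of its indeterminacy there (cf.\ \cite{SD18}). For $\phi\in\cH^T$,
\[
r^*\chi_\phi=\hc+dd^c\rho,\qquad\rho:=\phi+\int_0^t\exp(s\Re v)^*\theta_v(\chi_\phi)\,ds.
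\]
The form $r^*\chi_\phi$ is smooth across $\cX_0$. Hence $\rho+\ell_D$ is smooth near $\cX_0$, for a real divisor $D$ supported on $\cX_0$. Changing $\phi$ changes $\rho$ by a bounded function, so $D$ does not depend on $\phi$. For large $L$, gluing $\rho$ to $\phi-Lt$ by a regularized maximum gives a semipositive form in $\b+D+LF$. Thus $(\cX,D)$ is a test configuration.

Let $\Psi$ be a competitor in the definition of $\rho^\phi$. The fibres of $r$ over $0<|\tau|<1$ are punctured discs. On each of them, $\Psi-\rho$ is subharmonic, bounded above, and at most $0$ on the boundary circle. So $\Psi\leq\rho$. Therefore $\rho^\phi=\rho$ and $\dot\rho^\phi=\theta_v(\chi_\phi)$.

If $Y$ is $T$-invariant, then $r(Y\times\C^*)=Y$, so $(r^*\hc)^{p+1}$ vanishes on $Y\times\C^*$. The Monge--Amp\`ere mass of $U^0$ on $\cY$ is therefore carried by $\{t=0\}$. Computing it as in \eqref{MAU}, we get
\[
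(\b+D+LF)^{p+1}\cdot\cY=(p+1)\int_Y(\theta_v(\hc)+L)\,\hc^p.
\]
This is the required formula for $w(Y)$. In particular $w(X)=0$, so $c=c_X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Tak}]
If \eqref{unifT} holds, then $J_v^\omega$ is coercive on $\cH^T$, by Lemma \ref{lem:prod} and Theorem \ref{thm:coercive}. By \cite[Theorem 1.2]{Tak22}, this coercivity is equivalent to the existence of a solution of \eqref{LS} in $\cH^T$.

Conversely, let $\chi$ solve \eqref{LS}, and choose $\e>0$ with $\omega\geq\e\chi$. On any $p$-plane with $p<n$, the trace of $\omega$ with respect to $\chi$ is at most $c_X+\theta_v(\chi)-\e$. Integrating over $Y$ gives \eqref{unifT} with $\chi$ in place of $\hc$. By Stokes' theorem, both sides are independent of the invariant representative of $\b$.
\end{proof}

\section{A numerical criterion for extremal K\"ahler metrics}\label{sec:ext}
Let $T\subset\Aut_{\rm red}(X)$ be a maximal compact torus preserving $\hc$. Let $v_{\rm ext}$ be the extremal vector field, and $\overline S=n\,c_1(X)\cdot\b^{n-1}/\b^n$. We use the conventions of \cite[Section 6]{Tak22}. The modified $K$-energy on $\cH^T$ is invariant under $T^\C$, and is given by
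\[
K_{v_{\rm ext}}=H+J^{-\Ric(\hc)}_{-v_{\rm ext}},\qquad H(\phi)=\int_X\log\frac{\chi_\phi^n}{\hc^n}\,\chi_\phi^n.
\]
Let $J^{\hc}_{T^\C}(\phi)$ be the infimum of $J^{\hc}$ over the $T^\C$-orbit of $\chi_\phi$. The reduced delta invariant $\delta_\b^{T^\C}$ of \cite{DJ25} is the supremum of those $\delta$ for which $H-\delta J^{\hc}_{T^\C}$ is bounded below on $\cH^T$. If $K_{v_{\rm ext}}-\delta J^{\hc}_{T^\C}$ is bounded below for some $\delta>0$, then $\b$ contains a $T$-invariant extremal metric \cite[Theorem 1.2]{NJL25}.

\begin{thm}\label{thm:ext}
Suppose that there is $a<\delta_\b^{T^\C}$ with the following two properties.
\begin{enumerate}
\item The class $a\b-c_1(X)$ is nef.
\item For every $T$-invariant subvariety $Y$ of dimension $p=0,\dots,n-1$,
\[
\int_Y\Big[\big((n-p)a-\overline S-\theta_{v_{\rm ext}}(\hc)\big)\hc^p+p\,\Ric(\hc)\wedge\hc^{p-1}\Big]\geq0.
\]
\end{enumerate}
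Then $\b$ contains an extremal K\"ahler metric.
\end{thm}
\begin{proof}
We use the decomposition of \cite{DJ25,Tak22}. Put $\omega=a\hc-\Ric(\hc)$ and $v=-v_{\rm ext}$, so that
\[
K_{v_{\rm ext}}=H-aJ^{\hc}+J_v^\omega.
\]
By Lemma \ref{lem:prod}, assumption (2) says that $\Delta(Y)\geq0$ for all $T$-invariant $Y$. Choose $\eta>0$ with $a+2\eta<\delta_\b^{T^\C}$. Theorem \ref{thm:main} gives $J_v^\omega\geq-\eta J^{\hc}-K$.

Given $\phi\in\cH^T$, move it within its $T^\C$-orbit so that $J^{\hc}(\phi)\leq J^{\hc}_{T^\C}(\phi)+1$. Then $H(\phi)\geq(a+2\eta)J^{\hc}(\phi)-K$, and hence
\[
K_{v_{\rm ext}}(\phi)\geq\eta J^{\hc}_{T^\C}(\phi)-K.
\]
Both sides are $T^\C$-invariant, so this holds on all of $\cH^T$. The existence theorem quoted above completes the proof.
\end{proof}

\end{document}
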